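# Classification of non-autonomous semi-discrete equations of hyperbolic type with third-order symmetries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the equations
$$u_{n+1,x}=f_n(u_{n,x},u_{n+1},u_n)$$
that have an $S$-integrable third-order symmetry in the continuous direction. Both the equation and the symmetry may depend on $n$ arbitrarily. Equivalently, we find all nondegenerate first-order Bäcklund transformations between any two $S$-integrable equations of the Svinolupov–Sokolov list. Each one is built from two Miura-type substitutions or belongs to one of eight families. Even in the autonomous case this gives equations missing from Garifullin's list. We also find all autonomous equations without first-order integrals whose symmetry depends on $n$, and prove that they have no discrete symmetries of any order.

**Keywords:** integrability, higher symmetry, classification, semi-discrete equation, Bäcklund transformation.

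We consider semi-discrete hyperbolic equations
$$u_{n+1,x}=f_n(u_{n,x},u_{n+1},u_n),\qquad \partial f_n/\partial u_{n,x}\neq0,\qquad n\in\mathbb Z. \tag{0.1}$$
All functions are complex analytic and are taken near a generic point, and $D$ is the total $x$-derivative. We call (0.1) *nondegenerate* if, for every $n$, each function $I(x,u_n,u_{n+1})$ with $DI=0$ is constant. Degenerate relations are differentiated one-parameter families of point transformations (see [1]), and we leave them aside.

A basic example is the dressing chain [2] with its symmetry:
$$u_{n+1,x}+u_{n,x}=u_{n+1}^2-u_n^2+\beta_n-\beta_{n+1},\qquad u_{n,t}=u_{n,xxx}-6(u_n^2-\beta_n)u_{n,x}.$$
For $\beta_n=n$ the chain is autonomous but its symmetry is not.

Garifullin [3] listed the autonomous equations (0.1) with an autonomous $S$-integrable third-order symmetry, giving a scheme of the proof. Kolesnikov [4] rederived these equations, omitting the calculation for the elliptic Calogero–Degasperis equation. Fifth-order symmetries are treated in [5]. The non-autonomous case was set aside in [3]. That paper also asked whether an autonomous equation can have a non-autonomous third-order symmetry in one direction and only symmetries of higher order in the other, as happens on the square lattice [6].

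We use the same list of symmetries as [3], taken from [7, 8], with a term $cu_x$ added. After the substitution $u_x=P(s)$ all its equations have the form
$$u_t=u_{xxx}-\frac{3P''}{2P'^2}u_{xx}^2+C=P's_{xx}-\tfrac12P''s_x^2+C(u,s), \tag{0.2}$$
with $P$ and $C$ as follows.

| type | $P$ | $C$ |
|---|---|---|
| (a) | $s$ | $(c-3u)s$ |
| (b) | $s$ | $(c-6u^2)s$ |
| (c) | $s$ | $6s^2+cs$ |
| (d) | $s$ | $-\frac12s^3+(b_1e^{2u}+b_2e^{-2u}+c)s$ |
| (e) | $s^2$ | $b_2s^4+b_1s^3+cs^2$, with $(b_1,b_2)\ne(0,0)$ |
| (f) | $e^s$ | $Q(u)e^{-s}+ce^s$, with $Q$ a polynomial of degree at most 4 |
| (g) | $\sinh s$ | $b\cosh^3s+\beta\sinh s\cosh^2s+c\sinh s$ |

In (g), either $\beta$ is constant, or $b=0$ and $\beta=-\frac32\wp(u)$, where $\wp'^2=4(\wp-e_1)(\wp-e_2)(\wp-e_3)$ and $e_1+e_2+e_3=0$. A constant $\wp$ is regarded as a multiple root. In all cases $P'''=\kappa P'$, with $\kappa=0$ for (a)–(e) and $\kappa=1$ for (f), (g).

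A symmetry $u_{n,t}=V_n$ is called *admissible* if, for each $n$, some point transformation $u_n\to\varphi_n(u_n)$ reduces it to one of (a)–(g). The type, the constants and the transformation may all vary with $n$.

Theorem 1 classifies the equations with an admissible symmetry. Theorem 2 answers the question of [3] negatively for such equations when they have no first-order $n$-integrals. In Section 3 we write out the missing autonomous equations and show that outside this class the answer is positive.

## 1. Method of investigation

Put $u=u_n$ and $v=u_{n+1}$, mark the objects attached to $v$ by a tilde, and write $\delta=\tilde c-c$. A single relation $v_x=f(u_x,v,u)$ is called a *link*. It is *compatible* with the pair $u_t=V$, $v_t=\tilde V$ if
$$D\tilde V=f_{u_x}DV+f_v\tilde V+f_uV. \tag{1.1}$$
Equation (0.1) has the symmetry $V_n$ exactly when its $n$-th link is compatible with $(V_n,V_{n+1})$ for every $n$. It therefore suffices to classify links.

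Differentiating (0.2) gives
$$s_t=s_{xxx}-\tfrac\kappa2s_x^3+Ms_x+N,\qquad M=C_s/P',\quad N=C_uP/P'.$$
For a link $\tilde s=s+g(u,v)$ we use the coordinates $u,v,s,s_x,\dots$ and put
$$X=P(s)\partial_u+\tilde P(s+g)\partial_v,\qquad \gamma=Xg,\qquad W=\tilde P'X\gamma-\tfrac12\tilde P''\gamma^2+\tilde C.$$
A prime on a function of $u,v,s$ means $\partial_s$.

**Lemma 1.** *A nondegenerate compatible link has the form $\tilde s=\epsilon s+g(u,v)$, where $\epsilon\ne0$ is a constant and $\epsilon^2\tilde\kappa=\kappa$. Rescale $\tilde s$ so that $\epsilon=1$. Then compatibility is equivalent to $\gamma''=\kappa\gamma$ and $E_1=E_0=0$, where*
$$E_1=3X\gamma'-\tfrac32\kappa\gamma^2+\tilde M-M,$$
$$E_0=X^2\gamma-\tfrac\kappa2\gamma^3+\tilde M\gamma+\tilde N-N-g_uC-g_vW=\frac{XW}{\tilde P'}-g_vW-g_uC-N.$$

*Proof.* The coefficient of $u_{xxx}$ in (1.1) gives $3D\ln f_{u_x}+\tilde V_{v_{xx}}-V_{u_{xx}}=0$. Since $V_{u_{xx}}=-3D\ln P'$, we get
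$$D\big(f_{u_x}P'/\tilde P'\big)=0. \tag{1.2}$$
By nondegeneracy $\partial\tilde s/\partial s$ is a constant $\epsilon$. (For $V=\tilde V$ this step is in [9].)

Rescaling $\tilde s$ preserves the form (0.2) and replaces $\tilde\kappa$ by $\epsilon^2\tilde\kappa$. With $\epsilon=1$ we have
$$\tilde s_x=s_x+\gamma,\qquad \tilde s_{xx}=s_{xx}+\gamma's_x+X\gamma,$$
$$\tilde s_{xxx}=s_{xxx}+\gamma's_{xx}+\gamma''s_x^2+\big(X\gamma'+(X\gamma)'\big)s_x+X^2\gamma.$$
Also $(X\gamma)'=2X\gamma'+g_v(\tilde P'\gamma'-\tilde P''\gamma)$. Substitution yields
$$\tilde s_t-s_t-g_uu_t-g_vv_t=\tfrac12(\kappa-\tilde\kappa)s_x^3+\tfrac32(\gamma''-\tilde\kappa\gamma)s_x^2+E_1s_x+E_0.\qquad\square$$

If $\kappa=0$, a rescaling of $v$ restores the standard $\tilde P$. If $\kappa=1$, then $\epsilon=\pm1$. When one of the two equations has type (g), this sign is absorbed by its change of branch $s\to i\pi-s$, $b\to-b$. The whole problem is symmetric under the exchange $u\leftrightarrow v$, $g\to-g$.

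Suppose that $P$ and $C$ vanish at $s=0$. There $X=\tilde P\partial_v$, so the equation $E_0=0$ at $s=0$ reads
$$\partial_v\big(W/\tilde P\big)\big|_{s=0}=0. \tag{1.3}$$

**Lemma 2.** *If $\kappa=1$, then $E_1=0$ implies compatibility.*

*Proof.* Here $\gamma''=\gamma$ holds identically. The function
$$\rho=M-\tfrac32s_x^2=V_{u_x}-\tfrac13V_{u_{xx}}^2$$
is, up to a factor and a total derivative, a canonical conserved density of (0.2), see [8]. Hence $D_t\rho$ and $D_t\tilde\rho$ lie in $\operatorname{Im}D$.

Treat $u$ and $v$ as unrelated and put $\varepsilon=\tilde s-s-g$. Then
$$\tilde\rho-\rho+3D\gamma'=E_1-3(s_x+\gamma)D\varepsilon+(\chi_1s_x+\chi_0)\varepsilon+\dots,$$
where $\chi_0,\chi_1$ depend on $u,v,s$, and the dots are at least quadratic in $\varepsilon,D\varepsilon$. Apply $D_t$ and restrict to the link, on which $D_t\varepsilon=E_0$. We obtain
$$-3(s_x+\gamma)DE_0+(\chi_1s_x+\chi_0)E_0\in\operatorname{Im}D.$$
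A total derivative that contains no derivatives of $s$ above the first is linear in $s_x$. Hence $E_0'=0$. But $E_0$ is a Laurent polynomial in $e^s$ with odd powers only, so $E_0=0$. $\square$

## 2. Classification results

The following substitutions $z(u,u_x)$ map (0.2) into the equation
$$z_t=z_{xxx}-\tfrac\kappa2z_x^3+m(z)z_x.$$
Substitutions of this kind are classical [8, 10].

| type | $z$ | $m(z)$ |
|---|---|---|
| (b) | $u_x\pm u^2$ | $c\mp6z$ |
| (c) | $u_x$ | $c+12z$ |
| (d), $b_i=-\frac32a_i^2$ | $u_x+a_1e^u+a_2e^{-u}$ | $c+3a_1a_2-\frac32z^2$ |
| (e) | $s$ | $c+\frac32b_1z+2b_2z^2$ |
| (f), $Q=k\theta^2$, $\theta'''=0$ | $s-\ln\theta(u)$ | $c-ke^{-2z}-\frac32(\theta'^2-2\theta\theta'')e^{2z}$ |
| (g), $\beta$ constant | $s$ | $c-\frac12\beta+\frac34(\beta+b)e^{2z}+\frac34(\beta-b)e^{-2z}$ |
| (g), $b=0$ | $s+a(u)$, $a'^2=\wp-e_1$ | $c+\frac34(e_1+k_+e^{2z}+k_-e^{-2z})$ |

In the last row $e_1$ is any of the three roots. The quantities $k_\pm=-(\wp+\frac12e_1\pm a'')e^{\mp2a}$ are constants, and $k_+k_-=\frac14(e_2-e_3)^2$.

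A *Miura link* is a relation $\tilde z(v,v_x)=\epsilon z(u,u_x)+k$ between any two entries of this table. The constants $\epsilon\neq0$ and $k$ must satisfy $\epsilon^2\tilde\kappa=\kappa$ and $\tilde m(\epsilon z+k)\equiv m(z)$.

**Theorem 1.** *A nondegenerate equation (0.1) has the admissible symmetry $V_n$ if and only if, for every $n$, its $n$-th link and the pair $(V_n,V_{n+1})$ are reduced by point transformations of $u_n$ and $u_{n+1}$ to a Miura link or to one of (S1)–(S8).*

*In (S1)–(S8) both evolution equations have the type shown, and in (S2)–(S8) one has $\tilde c=c$. The letters $k,k_i,\mu_i$ denote arbitrary constants.*

*Type (a):*
$$u_x+v_x=(v-u-\tfrac13\delta)\sqrt{u+v+k}.\tag{S1}$$

*Type (b):*
$$v_x-u_x=(u+v)\sqrt{(v-u)^2+k}.\tag{S2}$$

*Type (c):*
$$u_x+v_x=-(v-u)^2+k_1(v-u)+k_0.\tag{S3}$$

*Type (d), with $(b_1,b_2,\tilde b_1,\tilde b_2)=-\frac32(\mu_1^2k_2,\ \mu_2^2k_1,\ \mu_1^2k_1,\ \mu_2^2k_2)$:*
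$$v_x-u_x=\big(\mu_1e^{(u+v)/2}+\mu_2e^{-(u+v)/2}\big)\sqrt{k_1e^{v-u}+k_0+k_2e^{u-v}}.\tag{S4}$$

*Type (e), with $\tilde b_i=b_i$ and $g'\ne0$:*
$$s+\tilde s=g(v-u),\qquad (gg')^2=k-\tfrac12b_1g-\tfrac13b_2g^2.\tag{S5}$$

*Type (f), with $h$ any polynomial of degree at most two in each variable:*
$$u_xv_x=h(u,v),\qquad Q=\tfrac32(h_v^2-2hh_{vv}),\quad \tilde Q=\tfrac32(h_u^2-2hh_{uu}).\tag{S6}$$

*Type (g), with constant $\tilde\beta=\beta$, $\tilde b=b$ and $g'\neq0$:*
$$s+\tilde s=g(v-u),\qquad (1+\cosh g)g'^2=k-2b\sinh g-2\beta\cosh g.\tag{S7}$$

*Type (g), with $b=\tilde b=0$:*
$$\tanh^2\frac{\tilde s-s}2=\frac{\Phi(v-u)}{\Psi(v+u)}.\tag{S8}$$
*Here $\Phi,\Psi$ are nonconstant solutions of one equation $y'^2=k_0+k_1y+k_2y^2+k_3y^3$, and*
$$\wp(u)=\Big(\frac{\Phi'+\Psi'}{\Phi-\Psi}\Big)^2-k_3(\Phi+\Psi)-\tfrac23k_2,\qquad \tilde\wp(v)=\Big(\frac{\Phi'-\Psi'}{\Phi-\Psi}\Big)^2-k_3(\Phi+\Psi)-\tfrac23k_2.\tag{2.1}$$

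**Proof.** We solve the equations of Lemma 1, separating the cases by the symbol ★. Put $\zeta=v-u$ and $y=v+u$. In each case we solve a system equivalent to compatibility, so both implications are proved together.

★ **Separable links, $g=a(u)-\tilde a(v)$.** Suppose first that the $u$-equation has type (e). Then $\gamma''=0$ reads $g_u=0$ if $\tilde P=\tilde s$, and $g_u+g_v=0$ if $\tilde P=\tilde s^2$. The second case with nonconstant $g$ is treated below. So here we may assume $a'(P''-\kappa P)=0$, and likewise for $\tilde a$.

The function $z=s+a(u)$ then satisfies $z_t=z_{xxx}-\frac\kappa2z_x^3+mz_x+\nu$, where
$$m=M-3a''PP'+\tfrac32\kappa a'^2P^2,\qquad \nu=N+a'C+(\tfrac\kappa2a'^3-a''')P^3-ma'P.$$
The link is $z=\tilde z$, and $u,v,z,z_x,\dots$ are independent coordinates on it. It is compatible exactly when $m=\tilde m$ and $\nu=\tilde\nu$, so that these are functions of $z$ alone.

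- For $P=s$ write $C=c_3s^3+c_2s^2+\alpha(u)s$. Then $m$ depends only on $z$ if and only if $a'''+2c_3a'=0$ and $\alpha'=(2c_2-3a'')a'$. In that case $\nu=c_2a'(z-a)^2$, which forces $c_2a'=0$. This gives the first three rows of the table and nothing for (a).
- For (e) we have $m=M$.
- For (f) put $\theta=e^{-a}$. The conditions say that $Q/\theta^2$ and $\theta'^2-2\theta\theta''$ are constant.
- For (g) put $r=\beta+\frac12a'^2$. Then
$$m=\tfrac34(r+b-a'')e^{2s}+\tfrac34(r-b+a'')e^{-2s}+c-\tfrac12\beta-\tfrac34a'^2.$$
The conditions are $\beta'+3a'a''=0$, $ba'=0$ and $a'''+2ra'=0$. If $a'\neq0$, they give $b=0$, $a'^2=\wp-e_1$ for a constant $e_1$, and $a'''=(2\wp+e_1)a'$. The last equation holds exactly when $e_1$ is a root.

In all these cases substitution gives $\nu=0$. We have obtained precisely the Miura links, and from now on we may discard solutions with $g_{uv}=0$.

★ **$P=s$, $\tilde P=\tilde s$.** Keep the notation $c_3,c_2,\alpha$ and put $\partial=\partial_u+\partial_v$, $\sigma=\partial g$. The equation $E_1=0$ splits into $\tilde c_3=c_3$ and
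$$\partial^2g+2c_3g=\tfrac23(c_2-\tilde c_2),\qquad 3g\sigma_v+3c_3g^2+2\tilde c_2g=\alpha-\tilde\alpha.\tag{2.2}$$
The function $E_0$ is cubic in $s$. By the $\partial$-derivatives of (2.2), its $s^3$ coefficient vanishes and its $s^2$ coefficient equals $-(c_2g_u+\tilde c_2g_v)$. The remaining linear function is zero if it vanishes at $s=0$ and at $\tilde s=0$. By (1.3), the equation $E_0=0$ is thus equivalent to
$$c_2g_u+\tilde c_2g_v=0,\tag{2.3}$$
$$\partial_v\big[(gg_v)_v+c_3g^2+\tilde c_2g+\tilde\alpha\big]=0,\qquad\partial_u\big[(gg_u)_u+c_3g^2-c_2g+\alpha\big]=0.\tag{2.4}$$

*1. Let $c_3=c_2=\tilde c_2=0$.* Then $g=\frac12\sigma(\zeta)y+\tau(\zeta)$ and $3g\sigma'=\alpha-\tilde\alpha\ne0$. The left side is linear in $y$, so $\alpha$ and $\tilde\alpha$ have the same quadratic term. Equations (2.4) become $\partial_v^3g^2=-2\tilde\alpha'$ and $\partial_u^3g^2=-2\alpha'$.

For $\alpha=c-6u^2$ and $\tilde\alpha=\tilde c-6v^2$ we find $\sigma\sigma'=4\zeta$, whence
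$$g=\Big(y-\frac{\delta}{6\zeta}\Big)\sqrt{\zeta^2+k}.$$
Since $g^2$ must be polynomial in $v$, we have $k\delta=0$. If $k=0$, the link is separable. If $\delta=0$, then (2.4) holds and we get (S2).

In the linear case, shift $u$ and $v$ so that $\alpha=-3u$ and $\tilde\alpha=-3\lambda v$, $\lambda\ne0$. Then $\sigma\sigma'=\lambda-1\ne0$ and $g=\sigma(\lambda v-u)/(\lambda-1)$. Equations (2.4) hold exactly for $\lambda=-1$. Replacing $v$ by $-v$ and undoing the shifts gives (S1).

*2. Let $c_3=0$ and $(c_2,\tilde c_2)\neq(0,0)$.* If one of $c_2,\tilde c_2$ is zero, (2.3) makes $g$ separable. Otherwise $g=g(c_2v-\tilde c_2u)$, and $c_2\ne\tilde c_2$ by nondegeneracy. Now (2.2) gives
$$g''=\frac{2}{3(c_2-\tilde c_2)},\qquad 2(c_2+\tilde c_2)g=-\delta.$$
Hence $\tilde c_2=-c_2$ and $\delta=0$. For $c_2=6$, the function $g$ is a monic quadratic polynomial in $y$, and (2.4) holds. Replacing $v$ by $-v$ gives (S3).

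*3. Let $c_3=-\frac12$.* Then $g=A(\zeta)e^{y/2}+B(\zeta)e^{-y/2}$, and the second equation (2.2) gives
$$A^2=\text{const}-\tfrac23(b_1e^{-\zeta}+\tilde b_1e^\zeta),\qquad B^2=\text{const}-\tfrac23(b_2e^\zeta+\tilde b_2e^{-\zeta}),\qquad 3(AB'-A'B)=\delta.$$
Equations (2.4) reduce to $(AB)'''=(AB)'$. Thus $e^\zeta A^2$, $e^\zeta B^2$ and $e^\zeta AB$ are polynomials of degree at most two in $e^\zeta$.

If the product of two binary quadratic forms is a square, then both are squares or they are proportional. In the first case $A$ and $B$ are combinations of $e^{\pm\zeta/2}$, so $g$ is separable. In the second case $\delta=0$ and we get (S4).

★ **Both equations of type (e).** Here $g=g(\zeta)$ with $g'\ne0$. Put $Z=X\zeta=g(2s+g)$. Then $E_1=3(g^2)''Z+\tilde M-M$, and its coefficients give $\tilde b_2=b_2$ and
$$6g(g^2)''+4b_2g+\tfrac32(\tilde b_1-b_1)=0,\qquad \tfrac34(b_1+\tilde b_1)g+\delta=0.$$
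Therefore $\tilde b_1=-b_1$, $\delta=0$ and $(gg')^2=k+\frac12b_1g-\frac13b_2g^2$. Using these relations we find
$$(W-C)/Z=\tfrac23b_2s^2+\tfrac12b_1s+c+k.$$
Consequently $\tilde P'E_0=Z^2\partial_\zeta\big((W-C)/Z\big)=0$. Changing the signs of $\tilde s$, $\tilde b_1$ and $g$ gives (S5).

In the remaining cases $\kappa=1$, so by Lemma 2 it is enough to solve $E_1=0$.

★ **The $u$-equation has type (f).** If $\tilde P=\sinh\tilde s$, the $s$-independent term of $E_1$ is $\delta-\frac12\tilde\beta(v)-\frac34g_v^2$. Hence $g_{uv}=0$.

If $\tilde P=e^{\tilde s}$, the link $v_x=e^gu_x$ is degenerate.

If $\tilde P=e^{-\tilde s}$, then $u_xv_x=h$ with $h=e^{-g}$, and
$$E_1=\frac{e^{2s}}{h^2}\Big[\tfrac32(h_u^2-2hh_{uu})-\tilde Q\Big]+\delta-e^{-2s}\Big[\tfrac32(h_v^2-2hh_{vv})-Q\Big].$$
Differentiating the two brackets gives $h_{uuu}=h_{vvv}=0$. This is (S6).

★ **Both equations of type (g).** Put $r=\beta+\frac12g_u^2$ and $\tilde r=\tilde\beta+\frac12g_v^2$. The coefficients of $1$ and $e^{\pm2s}$ in $E_1$ give
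$$g_u^2+\tfrac23\beta-\tfrac43c=g_v^2+\tfrac23\tilde\beta-\tfrac43\tilde c,\tag{2.5}$$
$$g_{uu}+2e^{\pm g}g_{uv}+e^{\pm2g}g_{vv}=(b\pm r)-(\tilde b\pm\tilde r)e^{\pm2g}.\tag{2.6}$$
Assume $g_{uv}\neq0$. The pair (2.6) is equivalent to
$$g_{vv}-g_{uu}=(r-\tilde r)\coth g-b-\tilde b,\tag{2.7}$$
$$2g_{uv}\sinh g+g_{vv}\sinh2g=r-\tilde r\cosh2g-\tilde b\sinh2g.\tag{2.8}$$

*1. Let $\beta$ and $\tilde\beta$ be constant.* Then $\Delta=g_u^2-g_v^2$ is constant. Differentiating it gives $(g_{uu},g_{uv},g_{vv})=\vartheta\,(g_v^2,g_ug_v,g_u^2)$ with $\vartheta g_ug_v\ne0$. Eliminating $\vartheta$ from (2.6), we get
$$\big[b+r-(\tilde b+\tilde r)e^{2g}\big](g_u+e^gg_v)^2=\big[(b-r)e^{2g}-\tilde b+\tilde r\big](g_v+e^gg_u)^2.\tag{2.9}$$
Along the vector field $g_u\partial_u-g_v\partial_v$, the functions $g_u,g_v$ are constant, while $g$ changes at the rate $\Delta$.

If $\Delta\neq0$, then (2.9) is an identity in $e^g$, and the two squares are coprime. So $(g_v+e^gg_u)^2$ divides the first bracket. That bracket has no term linear in $e^g$, hence it vanishes. This gives $\vartheta=0$, a contradiction.

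Thus $g=g(v\pm u)$. The change $v\to-v$, $\tilde s\to\tilde s+i\pi$ lets us take $g=g(\zeta)$. Now (2.9) gives $\tilde b=-b$ and $\tilde\beta=\beta$, and (2.5) gives $\delta=0$. The remaining equation (2.6) integrates to
$$(\cosh g-1)g'^2=2b\sinh g-2\beta\cosh g+\text{const}.$$
The change of branch $\tilde s\to i\pi-\tilde s$ gives (S7).

In the other cases we may assume by symmetry that $\beta'\ne0$, so $b=0$. Condition (1.3) becomes
$$\cosh g\,(g_v\sinh g)_v-\tfrac12g_v^2\sinh^2g+\tilde\beta\cosh^2g+\tilde b\,\frac{\cosh^3g}{\sinh g}=K(u).\tag{2.10}$$

*2. Let $\tilde b\neq0$, so that $\tilde\beta$ is constant.* Fix a generic $u$. Integrating (2.10) gives
$$g_v^2\sinh^2g=-2K+K_1\cosh g-2\tilde\beta\cosh^2g-2\tilde b\sinh g\cosh g.$$
So $g_v^2$ is rational in $e^g$ and is not even in $g$. In particular, $g_{vv}$ is rational in $e^g$ and nonzero. By (2.5), (2.8) and (2.7), the functions $g_u^2$, $g_{uv}$ and $g_{uu}$ are rational in $e^g$ too.

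The derivatives of (2.5) are
$$g_ug_{uv}=g_vg_{vv},\qquad g_ug_{uu}-g_vg_{uv}=-\tfrac13\beta'\ne0.$$
The first shows that $g_v/g_u$ is rational. The second then shows that $g_u$ and $g_v$ are rational.

The functions $g_u\pm g_v$ have a nonzero product independent of $v$. Their only possible poles are simple ones at $e^g=\pm1$. Hence $g_u+g_v=\lambda\tanh^j(g/2)$ with $\lambda$ independent of $v$ and $j\in\{0,\pm1\}$. But then $g_v^2$ is even in $g$, a contradiction.

*3. Let $\tilde b=0$.* Denote the common value in (2.5) by $\xi$ and put $\Omega=g_{uv}\sinh g$. Eliminating $g_{vv}$ between (2.8) and (2.10) gives
$$2\Omega=r+\tfrac32g_v^2+\tilde\beta-2K(u).$$
Thus $\Omega-\xi$ is independent of $v$. By symmetry it is also independent of $u$.

Since $\xi_u=2g_vg_{uv}$ and $\xi_v=2g_ug_{uv}$, we obtain
$$d\ln\Omega=2(\eta_v\,du+\eta_u\,dv),\qquad \eta=\ln\tanh(g/2).$$
Hence $\eta_{uu}=\eta_{vv}$, and
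$$\tanh^2(g/2)=\Phi(\zeta)/\Psi(y),\qquad \Omega=k_0/(\Phi\Psi).$$
Neither $\Phi$ nor $\Psi$ is constant, since otherwise $g_u^2=g_v^2$, contrary to $\beta'\ne0$.

By (2.5) we have $r-\tilde r=g_v^2-g_u^2-2\delta$. The equation $\eta_{uu}=\eta_{vv}$ says that $g_{vv}-g_{uu}=(g_v^2-g_u^2)\coth g$. So (2.7) is equivalent to $\delta=0$.

Write $\Phi'^2=\Phi^2A(\Phi)$ and $\Psi'^2=\Psi^2B(\Psi)$. The equality $g_{uv}\sinh g=k_0/(\Phi\Psi)$ becomes
$$\frac{\Phi+\Psi}{\Phi-\Psi}(A-B)-\Phi A'-\Psi B'=k_0\frac{(\Phi-\Psi)^2}{\Phi^2\Psi^2}.$$
One solution is $A=k_0\Phi^{-2}$, $B=k_0\Psi^{-2}$. Multiplying the homogeneous equation by $\Phi-\Psi$ and applying $\partial_\Phi\partial_\Psi$ gives $(\Phi A)''=(\Psi B)''$. So its solutions are quadratic polynomials divided by the argument. Substituting back shows that the two polynomials coincide and are otherwise arbitrary. This is the equation for $\Phi,\Psi$ in (S8).

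Next, since $\Omega-\xi$ is constant,
$$\wp=g_u^2-\Omega-\lambda,\qquad \tilde\wp=g_v^2-\Omega-\lambda$$
with a constant $\lambda$. These formulas ensure (2.5). The last equation (2.8), divided by $\sinh^2g$, reads
$$\frac{2\Omega}{\sinh^2g}+2\eta_{vv}\cosh g+\eta_u^2+\eta_v^2+3(\Omega+\lambda)=0.$$
In it we substitute
$$\cosh g=\frac{\Psi+\Phi}{\Psi-\Phi},\qquad 4\eta_{vv}=\Phi A'-\Psi B',\qquad 2(\eta_u^2+\eta_v^2)=A+B.$$
The terms with $k_0,k_1,k_3$ cancel, leaving $k_2+3\lambda=0$. This yields (2.1).

Finally, for $k_3\neq0$ the addition theorem shows that (2.1) are Weierstrass functions of $u$ and of $v$, respectively. For $k_3=0$ the same follows by continuity. $\square$

We now turn to autonomous equations. A *first-order $n$-integral* is a sequence of nonconstant functions $I_n$ with $I_{n+1}(u_{n+1},u_{n+1,x})=I_n(u_n,u_{n,x})$ on solutions.

Consider symmetries $u_{n,\tau}=G_n$, where $G_n$ depends on $x$, on $u_{n-L},\dots,u_{n+L}$, and on finitely many $x$-derivatives of $u_n$. The least such $L$ common to all $n$ is the *width*. The symmetry is *discrete* if its width is positive.

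**Theorem 2.** *Let a nondegenerate autonomous equation (0.1) without first-order $n$-integrals have an admissible symmetry $V_n$. Then $V_n=V_0+n\delta u_{n,x}$ for a constant $\delta$. If $\delta\ne0$, the equation is point equivalent to one of the following:*
$$u_{n+1,x}+u_{n,x}=(u_{n+1}-u_n-\tfrac13\delta)\sqrt{u_{n+1}+u_n+k},\tag{T1}$$
$$u_{n+1,x}+u_{n,x}=u_{n+1}^2-u_n^2-\tfrac16\delta,\tag{T2}$$
$$u_{n+1,x}+a_1e^{u_{n+1}}-a_2e^{-u_{n+1}}=\pm\big(u_{n,x}+a_1e^{u_n}+a_2e^{-u_n}\big),\qquad \delta=6a_1a_2,\tag{T3}$$
$$\operatorname{arcsinh}u_{n+1,x}+\tilde a(u_{n+1})=\pm\big(\operatorname{arcsinh}u_{n,x}+a(u_n)\big).\tag{T4}$$
*In (T4), $\sinh^2a=\cosh^2\tilde a=\wp/e_1$, $\wp'^2=4\wp(\wp^2-e_1^2)$ and $\delta=\frac32e_1$.*

*Each of these equations has such a symmetry, and none of them has a discrete symmetry.*

The proof uses one more lemma.

**Lemma 3.** *Let $y_{j,x}+y_j^2=U+\beta_j$ for finitely many $j$, where the constants $\beta_j$ are distinct and $U$ is a free differential variable. If $\sum k_jy_j=D\Theta(x,y_j,U,U_x,\dots)$ with constant $k_j$, then all $k_j=0$.*

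*Proof.* Looking at the highest derivative shows that $\Theta$ depends only on $x$ and the $y_j$. Introduce extra variables $\phi_j$. The function $I=\Theta-\sum k_j\phi_j$ is annihilated by
$$\mathcal A=\sum\partial_{y_j},\qquad \mathcal B=\partial_x+\sum\big((\beta_j-y_j^2)\partial_{y_j}+y_j\partial_{\phi_j}\big),$$
and hence by their commutators. Put $H_j=[\partial_{y_j},\mathcal B]=\partial_{\phi_j}-2y_j\partial_{y_j}$. We have
$$[[\mathcal A,\mathcal B],\mathcal B]+2\mathcal B=2\partial_x+4\sum\beta_j\partial_{y_j}.$$
The commutator of this field with $\mathcal B$ is $4\sum\beta_jH_j$. Commuting $\mathcal A$ with the latter repeatedly gives $\sum\beta_j^l\partial_{y_j}$ for all $l\ge0$. By the Vandermonde determinant, every $\partial_{y_j}$ annihilates $I$. So does every $H_j$, and therefore every $\partial_{\phi_j}$. $\square$

**Proof of Theorem 2.**

★ **The form of the symmetry.** In any coordinate, $\partial V_n/\partial u_{xx}=-3D\ln\psi_n(u,u_x)$, where $\psi_n$ is $P'$ multiplied by a function of $u$. The same link is compatible with all pairs $(V_n,V_{n+1})$. By (1.2), suitable constant multiples of $\psi_{n+1}/\psi_n$ form an $n$-integral unless they are constant. So they are constant.

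Thus $V_{n+1}-V_n$ is a symmetry depending only on $u$ and $u_x$. By the $u_{xx}$ coefficient of (1.1), its derivative in $u_x$ is invariant in the same sense, and so equals a constant $\delta$. Hence
$$V_{n+1}-V_n=\delta u_x+h_n(u).$$
Set $u_{xx}=u_{xxx}=0$. For $\kappa=0$ the functions $V_n$ tend to zero as $u_x\to0$. For $\kappa=1$ they are odd under $(u_x,\psi_n)\to(-u_x,-\psi_n)$. In both cases $h_n=0$.

★ **The list.** Let $\delta\neq0$ and take $V_0$ in the form (0.2). The changes of variables in the proof of Theorem 1 preserve $c$, except in type (a). So the link is either (S1), which is (T1), or a Miura link between two substitutions of one equation.

If these substitutions are affine functions of each other, there is a first-order $n$-integral. This excludes (c), (e), and (g) with $b\ne0$. In type (f) the constant term of $m$ is $c$, which forces $\delta=0$. In types (b) and (d) the table gives (T2) and (T3), up to $u\to-u$.

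In type (g) the two substitutions use roots $e_1,e_2$ with
$$\delta=\tfrac34(e_1-e_2)\ne0,\qquad (e_2-e_3)^2=(e_1-e_3)^2.$$
Hence $e_3=0$ and $e_2=-e_1$. Choose the additive constants in $a,\tilde a$ so that $k_\pm=\tilde k_\pm=-e_1/2$. This gives (T4). The existence of the symmetries follows from Theorem 1.

★ **Absence of discrete symmetries for (T1), (T2) and a Riccati chain.** We treat (T1) and (T2) together with the chain
$$u_{n,x}+u_n^2=U+\beta_n,\qquad \beta_{n+1}-\beta_n=\text{const}\ne0,\tag{2.11}$$
where $U$ does not depend on $n$. These three families are invariant under $n\to-n$, up to $u\to-u$. So we may suppose that $\partial G_n/\partial u_{n+j}\ne0$ for some $n$ and some $j>0$, and we take $j$ maximal.

Differentiating the determining equation for the sites $n-1,n$ with respect to $u_{n+j}$ gives
$$D\ln\frac{\partial G_n}{\partial u_{n+j}}=w_n-w_{n+j},\qquad w_n=\frac{\partial f(u_{n-1,x},u_n,u_{n-1})}{\partial u_n}.\tag{2.12}$$
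For (2.11) we have $w_n=-2u_n$, and (2.12) contradicts Lemma 3.

For (T2) we have $w_n=2u_n$. Put $\beta_i=i\delta/6$ and
$$U_i=u_i^2-u_{i,x}-\beta_i,\qquad\text{so that}\qquad U_{i+1}=u_i^2+u_{i,x}-\beta_i.$$
If $y_x+y^2=U_{i+1}+\beta$, then the Darboux transform
$$\hat y=y+D\ln(y-u_i)=-u_i+\frac{\beta-\beta_i}{y-u_i}$$
satisfies $\hat y_x+\hat y^2=U_i+\beta$.

Shift $n$ so that all sites occurring in (2.12) are nonnegative. Starting from $y=-u_l$, $\beta=\beta_l$, apply this transform for $i=l-1,\dots,0$. We obtain functions $y_l$ with
$$y_{l,x}+y_l^2=U_0+\beta_l,\qquad y_l+u_l\in\operatorname{Im}D.$$
The change from the $u_l$ to the $y_l$ is triangular and invertible. So (2.12) again contradicts Lemma 3.

For (T1), the functions $y_n=\frac12\sqrt{u_{n+1}+u_n+k}$ satisfy (T2), and
$$u_n=2y_n^2-2y_{n,x}-\tfrac12k-\tfrac16\delta,\qquad w_{n+1}=2y_n+D\ln y_n.$$
Thus (2.12) leads to the relation just excluded.

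★ **Absence of discrete symmetries for (T3) and (T4).** Let $z_n$ be the bracket on the right side of the equation. Then $z_n$ and $z_{n-1}$ are independent functions of $u_n,u_{n,x}$, and $u_n$ is a function of $z_n\mp z_{n-1}$. A symmetry of the $u$-chain induces a symmetry of the $z$-chain. If the induced symmetry has width zero, so does the original one.

For (T3) the $z$-chain is
$$D(z_n\mp z_{n-1})=-\tfrac12(z_n^2-z_{n-1}^2)+2a_1a_2.$$
After scaling, this is (2.11) or (T2).

For (T4) the $z$-chain is
$$D(z_n\mp z_{n-1})=(a'-\tilde a')(u_n)\sinh\big(z_n-a(u_n)\big).$$
Its right side is not a function of $z_n\mp z_{n-1}$ alone, so the chain is nondegenerate. It is autonomous and has a symmetry of type (d) with $c_n=c_0+n\delta$. The derivation of the list did not use the absence of integrals in type (d). Hence this chain is equivalent to (T3). $\square$

## 3. Discussion of the results

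Autonomous members of (S1)–(S4) and (S6)–(S8) appear in [3] in other notation, and (S6) with symmetric $h$ is due to Adler [11]. The construction of chains from two substitutions, which produces equations such as (T2)–(T4), goes back to Yamilov [12] and Borisov and Zykov [13]. The loss of discrete symmetries of the dressing chain with variable parameters was studied in [14]. The contribution of Theorem 1 is a proof that nothing else occurs, for any pair of equations and any dependence on $n$.

**Equations missing from [3].** It is stated in [3] that type (e) admits a semi-discrete equation only for $b_1=0$. The family (S5) shows that this restriction is unnecessary. Its simplest member with $b_1\neq0$ and its symmetry are
$$\sqrt{u_{n+1,x}}+\sqrt{u_{n,x}}=\big(3(u_{n+1}-u_n)\big)^{2/3},\qquad u_t=u_{xxx}-\frac{3u_{xx}^2}{4u_x}-8u_x^{3/2}.$$

The equations (S5) also have three-point symmetries. Put $s_n=\sqrt{u_{n,x}}$. Up to scaling, a shift $u_n\to u_n+kn$ and the reflection $n\to-n$, there are two cases.

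For $b_2=0$, $b_1=-8$, the equation and its symmetry are
$$s_{n+1}+s_n=r_n^2+\mu,\qquad u_{n+1}-u_n=\tfrac13r_n^3+\mu r_n,\qquad u_{n,\tau}=\frac{r_nr_{n-1}-\mu}{r_n+r_{n-1}}.$$
Indeed, $r_{n,x}=s_{n+1}-s_n$, and one finds
$$s_{n,\tau}=\frac{r_n-r_{n-1}}{r_n+r_{n-1}},\qquad r_{n,\tau}=\frac{r_{n+1}-r_{n-1}}{(r_{n+1}+r_n)(r_n+r_{n-1})}.$$
These satisfy $s_{n+1,\tau}+s_{n,\tau}=2r_nr_{n,\tau}$, as required.

For $b_2=-3$, $b_1=8l$, they are
$$s_{n+1}+s_n=r_n+\frac\mu{r_n}+2l,\qquad u_{n+1}-u_n=r_n-\frac\mu{r_n}+2l\ln r_n,\qquad u_{n,\tau}=\frac{r_n+r_{n-1}+2l}{R_n},$$
where $R_n=r_nr_{n-1}-\mu$. Here $r_{n,x}=r_n(s_{n+1}-s_n)$, and
$$s_{n,\tau}=\frac{r_{n-1}-r_n}{R_n},\qquad r_{n,\tau}=\frac{r_n^2(r_{n-1}-r_{n+1})}{R_nR_{n+1}}.$$
These satisfy $s_{n+1,\tau}+s_{n,\tau}=(1-\mu r_n^{-2})r_{n,\tau}$.

**The question about unequal orders.** Under the hypotheses of Theorem 2, any discrete symmetry forces the third-order symmetry to be autonomous. So the phenomenon of [6] does not occur in this class.

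It does occur if one allows a first-order integral and a nonconstant separant. The following series is a semi-discrete counterpart of the Darboux integrable series of [15]. Let $\omega$ be a primitive $L$-th root of unity with $L\ge4$, and consider the autonomous equation
$$u_{n+1,x}+u_{n+1}^2=\omega\,(u_{n,x}+u_n^2).\tag{3.1}$$
It has the $n$-integral $U=\omega^{-n}(u_{n,x}+u_n^2)$ and the symmetries
$$u_{n,t}=\omega^nD\big(u_nU^{-1/2}-\tfrac12DU^{-1/2}\big),\qquad u_{n,\tau}=\frac{(u_{n+L}-u_n)(u_n-u_{n-L})}{u_{n+L}-u_{n-L}}.$$
To check this, apply $\omega^{-n}(D+2u_n)$ to each right side. The results are $U_t=-\frac12D^3U^{-1/2}$, which is the Harry Dym equation, and $U_\tau=0$. Both are independent of $n$. The first symmetry has order three and is non-autonomous, and the second has width $L$.

No discrete symmetry of (3.1) has smaller width. Otherwise, after the reflection $n\to-n$ if necessary, (2.12) gives $D\Theta=2(u_{n+j}-u_n)$, with $\Theta$ depending only on $x$ and on the $u_i$ with $|i-n|<L$. As in Lemma 3, the function $\Theta-2\phi_{n+j}+2\phi_n$ is annihilated by
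$$\sum\omega^i\partial_{u_i},\qquad \partial_x+\sum\big(u_i\partial_{\phi_i}-u_i^2\partial_{u_i}\big).$$
Their commutators include $\sum\omega^{il}\partial_{u_i}$ for all $l\ge1$. Since $\omega^i\ne\omega^n$ for $0<|i-n|<L$, the function is annihilated by $\partial_{u_n}$, and then by $\partial_{\phi_n}$. This is impossible.

As in [3], we have assumed that the continuous symmetry belongs to the $S$-integrable list. Linearizable symmetries and explicit dependence of $f_n$ on $x$ are not covered by Theorems 1 and 2.
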